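\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}_0}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Hadamard triples and spectral measures]{A short proof that Hadamard triples generate spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B05, 42C30, 28A80.}
\keywords{Hadamard triples, quasi-product form, random convolutions, self-affine measures, spectral measure}

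\begin{abstract}
Dutkay, Haussermann and Lai proved that the self-affine measure of a Hadamard triple on $\br^d$ has an orthonormal basis of exponentials. We give a short, self-contained proof. It uses Hilbert's basis theorem instead of the Cerveau--Conze--Raugi theory of invariant sets, and it needs neither the no-overlap condition nor the Lagarias--Wang tiling theorem. The same argument gives, in every dimension, a common spectrum for almost all random convolutions generated by finitely many Hadamard triples with the same matrix and the same dual set.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Write $e_\lambda(x)=e^{2\pi i\ip{\lambda}{x}}$. A compactly supported Borel probability measure $\mu$ on $\br^d$ is {\it spectral} if $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(\mu)$ for some set $\Lambda\subset\br^d$, called a {\it spectrum}. The subject began in 1974 with Fuglede \cite{Fug74}, who conjectured that the Lebesgue measure on a domain is spectral exactly when the domain tiles by translations. Tao \cite{Tao04} later found counterexamples in high dimensions.

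\medskip

In 1998, Jorgensen and Pedersen \cite{JP98} showed that a singular measure without atoms can be spectral. Their example, the Cantor measure with scale $4$ and digits $0,2$, comes from the following construction.

\begin{definition}\label{defhad}
Let $R\in M_d(\bz)$ be {\it expansive}, meaning that its eigenvalues lie outside the closed unit disc, and let $B,L\subset\bz^d$ both have $N$ elements. We call $(R,B,L)$ a {\it Hadamard triple} if
$$
\frac1{\sqrt N}\left[e_\ell(R^{-1}b)\right]_{\ell\in L,\,b\in B}
$$
is a unitary matrix.
\end{definition}

\begin{definition}\label{defmu}
The {\it self-affine measure} $\mu(R,B)$ is the distribution of $\sum_{n\geq1}R^{-n}b_n$, where the $b_n$ are independent and uniform on $B$. Equivalently \cite{Hut81}, it is the only probability measure with $\mu=\frac1N\sum_{b\in B}\mu\circ\tau_b^{-1}$, where $\tau_b(x)=R^{-1}(x+b)$.
\end{definition}

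Our purpose is to give a short proof of the following theorem, which answered a conjecture of Jorgensen and Pedersen.

\begin{theorem}[Dutkay, Haussermann and Lai \cite{DHL15,DHL19}]\label{thmain}
For every Hadamard triple $(R,B,L)$, the measure $\mu(R,B)$ is spectral.
\end{theorem}

The case $d=1$ is due to {\L}aba and Wang \cite{LaWa02}. In higher dimensions, Strichartz \cite{Str00} and Dutkay and Jorgensen \cite{DJ07} obtained the conclusion under additional hypotheses. The only earlier proof of the general case known to us is that of \cite{DL15,DHL15}, presented in full in \cite{DHL19}. It first establishes the no-overlap condition, using a theorem of He and Lau \cite{HL08}. It then considers the set $\cZ$ of points $\xi$ such that $\widehat\mu$ vanishes on $\xi+\bz^d$. If $\cZ$ is empty, a spectrum is built inside $\bz^d$. If not, the structure theorem of Cerveau, Conze and Raugi \cite{CCR} is used to put $B$ in a quasi-product form. The base of this form is treated by induction on $d$. The fibers are treated by applying the lattice tiling theorem of Lagarias and Wang \cite{LW97}, itself based on \cite{CCR}, to an auxiliary self-affine tile.

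\medskip

We keep the division into two cases, but use none of the three theorems from \cite{HL08,CCR,LW97}. The first step is to strengthen the statement, by letting the digit set vary at random.

\begin{definition}\label{deffam}
A {\it Hadamard family} $(R,(B_i)_{i\in I},L)$ consists of Hadamard triples $(R,B_i,L)$ indexed by a finite nonempty set $I$; repetitions are allowed. Its {\it alphabet} is $A=\{(i,b):i\in I,\ b\in B_i\}$. Give $A^{\bn}$ the uniform product measure, denote the coordinates by $(i_n,b_n)$, and put
$$
X=\sum_{n\geq1}R^{-n}b_n,\qquad \cH=L^2(A^{\bn}).
$$
Let $\cH_0\subset\cH$ consist of the functions that depend only on $(i_n)_{n\geq1}$. A countable set $\Lambda\subset\br^d$ is a {\it spectrum of the family} if $\cH$ is the orthogonal direct sum
$$
\cH=\bigoplus_{\lambda\in\Lambda}e_\lambda(X)\,\cH_0 .
$$
\end{definition}

\begin{theorem}\label{thfam}
Every Hadamard family has a spectrum.
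\end{theorem}

Theorem \ref{thmain} follows by taking $\#I=1$. The general case has the following consequence, which Dutkay and Lai \cite{DL17} conjectured, and proved when $d=1$ or when the $B_i$ are complete residue systems. Here $\delta_D$ is the uniform probability measure on a finite set $D$.

\begin{corollary}\label{corrand}
For every Hadamard family, there is one set $\Lambda$ which is a spectrum of $\mu_\omega=\delta_{R^{-1}B_{i_1}}*\delta_{R^{-2}B_{i_2}}*\cdots$ for almost every $\omega=(i_n)\in I^{\bn}$.
\end{corollary}

Three observations make the proof short. First, the set $\cZ$ is algebraic, and the quasi-product form can be read off from the group of translations preserving one of its irreducible components (Section 3). This replaces \cite{CCR}. Second, the base and the fibers of a quasi-product form are both Hadamard families of smaller dimension, so one induction handles both (Section 4). This replaces \cite{LW97}. Third, we work on the space of digit sequences, where overlaps play no role.

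\medskip

Several ideas are borrowed. The set $\cZ$, the quasi-product form and the induction on the dimension come from \cite{DL15,DHL15}, which build on \cite{LW97,DJ07}. Proposition \ref{prempty} is the argument of \cite{DL15,DHL19} for $\cZ=\emptyset$, adapted to families, and Lemma \ref{lemdigits} is a version of a finite Fourier transform computation in \cite{DHL15}. Families appear in \cite{DL17}, where they are studied by means of self-affine measures; we go in the opposite direction. Li and Wang \cite{LiW22} study $\cZ$ by projecting a modulated measure to the torus, as we do in Lemma \ref{lemZ}. The descending chain in that lemma was used by An and He \cite{AH26} for self-affine tiles. Finally, examining an invariant subvariety through its stabilizer is a standard device in work on the Manin--Mumford conjecture; see \cite{PR04}.

\section{Preliminaries}

Fix a Hadamard family, and write $S=R^T$ and $N=\#L$. Define
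$$
m_i(\xi)=\frac1N\sum_{b\in B_i}e_b(\xi),\qquad u(\xi)=\frac1{\#I}\sum_{i\in I}|m_i(\xi)|^2 .
$$
The function $u$ is a trigonometric polynomial with $u(0)=1$. The rows of the matrices in Definition \ref{defhad} are orthogonal precisely when
\begin{equation}\label{eqhad}
u(S^{-1}(\ell-\ell'))=0\qquad(\ell\neq\ell'\text{ in }L).
\end{equation}
Their columns are distinct, so {\it the elements of each $B_i$ are incongruent modulo $R\bz^d$}. Applying these matrices to the unit vectors $N^{-1/2}(e_b(S^{-1}\xi))_{b\in B_i}$ gives
\begin{equation}\label{eqqmf}
\sum_{\ell\in L}u(S^{-1}(\xi+\ell))=1\qquad(\xi\in\br^d).
\end{equation}

Let $\E$ be the conditional expectation given $(i_n)_{n\geq1}$, that is, the orthogonal projection onto $\cH_0$. Then $\E e_\xi(X)=\prod_{n\geq1}m_{i_n}(S^{-n}\xi)$. Since the $i_n$ are independent,
\begin{equation}\label{eqF}
F(\xi):=\|\E e_\xi(X)\|^2=\prod_{n\geq1}u(S^{-n}\xi).
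\end{equation}
If $F(\lambda-\lambda')=0$, then $e_\lambda(X)\cH_0$ and $e_{\lambda'}(X)\cH_0$ are orthogonal.

Let $\tilde X$ be a copy of $X$ with the same indices $i_n$ and conditionally independent digits. The distribution $\rho$ of $X-\tilde X$ has compact support, and $F(\xi)=\int e_\xi\,d\rho$. In particular $F$ is continuous, $0\le F\leq1$ and $F(0)=1$. We regard the periodic set
$$
\cZ=\{\xi: F(\xi+k)=0\text{ for all }k\in\bz^d\}
$$
as a subset of $\bt^d=\br^d/\bz^d$. Note that $0\notin\cZ$.

\medskip

We next record some operations on families. By \eqref{eqhad}, we may translate $L$ by an integer vector, or change its elements modulo $S\bz^d$. We may also translate each $B_i$ by an integer vector. This leaves $u$ unchanged and adds a function of $(i_n)$ to $X$, so the spaces $e_\lambda(X)\cH_0$ stay the same.

\begin{definition}
A Hadamard family is {\it reduced} if $0\in B_i$ for all $i$, and the vectors $R^jb$, with $j\geq0$ and $b\in\bigcup_iB_i$, generate the group $\bz^d$.
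\end{definition}

\begin{lemma}\label{lemconj}
Let $\Gamma\neq\{0\}$ be a subgroup of $\bz^d$ which contains every $B_i$ and satisfies $R\Gamma\subset\Gamma$. Let the columns of $M$ be a basis of $\Gamma$, and define $R'$ and $B_i'$ by $RM=MR'$ and $B_i=MB_i'$. Then $(R',(B_i'),M^TL)$ is a Hadamard family, of dimension $\operatorname{rank}\Gamma$. If it has a spectrum, so does the original family.
\end{lemma}

\begin{proof}
The integer matrix $R'$ represents a restriction of $R$, so it is expansive. Since $\ip{R^{-1}Mb'}{\ell}=\ip{R'^{-1}b'}{M^T\ell}$, the unitary matrices are unchanged. The new random point $X'$ satisfies $X=MX'$, so $e_\lambda(X)=e_{M^T\lambda}(X')$. As $M^T$ is surjective, we can choose one preimage of each point of a spectrum of the new family.
\end{proof}

Thus we are free to change the basis of $\bz^d$. Also, if $N\geq2$, we can pass to a reduced family without raising the dimension: translate so that $0\in B_i$, and let $\Gamma$ be generated by the sets $R^jB_i$.

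\begin{definition}
A set $J\subset\bz^d$ is {\it $n$-dual} if $\#J=N^n$ and
$$
\prod_{j=1}^nu(S^{-j}(\lambda-\lambda'))=0\qquad(\lambda\neq\lambda'\text{ in }J).
$$
For $\mathbf i=(i_1,\dots,i_n)\in I^n$, put $B_{\mathbf i}=R^{n-1}B_{i_1}+\dots+RB_{i_{n-1}}+B_{i_n}$.
\end{definition}

\begin{lemma}\label{lemdual}
Let $J$ be $n$-dual.
\begin{enumerate}
\item[(i)] $J$ remains $n$-dual if its elements are changed modulo $S^n\bz^d$.
\item[(ii)] $J+S^nL$ is $(n+1)$-dual.
\item[(iii)] $(R^n,(B_{\mathbf i})_{\mathbf i\in I^n},J)$ is a Hadamard family.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the periodicity of $u$. For (ii), consider $\lambda-\lambda'+S^n(\ell-\ell')$ with $(\lambda,\ell)\neq(\lambda',\ell')$. If $\lambda\neq\lambda'$, one of the first $n$ factors of the product vanishes at this point. Otherwise the last factor vanishes, by \eqref{eqhad}. In both (i) and (ii), the new points are distinct because $u(0)=1$.

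For (iii), each $B_{\mathbf i}$ has $N^n$ elements, since digits are incongruent modulo $R\bz^d$. The function $u$ of the new family takes the value $\prod_{j=1}^nu(S^{-j}\xi)$ at $S^{-n}\xi$. So $n$-duality is condition \eqref{eqhad} for that family.
\end{proof}

The set $\{0\}$ is $0$-dual, so $n$-dual sets exist for every $n$. We call the family in (iii) an $n$-th {\it power} of the original one. Grouping the coordinates into blocks of length $n$ shows that it has the same $X$, $\cH$ and $\cH_0$, hence the same $F$, the same $\cZ$ and the same spectra. A power of a reduced family is reduced, because the sets $B_{\mathbf i}$ together contain $R^jB_i$ for all $i$ and $0\leq j<n$.

\medskip

Finally, we list the textbook facts that we use. A subset of $\bt^d$ is {\it algebraic} if it is the common zero set of a collection of trigonometric polynomials. These are the closed sets of the Zariski topology, and $\cl$ denotes closure in that topology. A nonempty algebraic set is {\it irreducible} if, whenever it is covered by finitely many algebraic sets, it lies in one of them.

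\begin{enumerate}
\item[(A)] Every decreasing sequence of algebraic sets is eventually constant, by Hilbert's basis theorem for $\mathbb C[z_1^{\pm1},\dots,z_d^{\pm1}]$. Consequently an algebraic set has finitely many maximal irreducible subsets, its {\it components}, and is their union \cite[Proposition I.1.5]{Har77}.
\item[(B)] Translations and the map $S:\bt^d\to\bt^d$ are Zariski continuous. So if $Y$ is irreducible, then $Y+t$ and $\cl(SY)$ are irreducible.
\item[(C)] Let $^\perp$ denote annihilators for the pairing $e_k(t)$ between $\bz^d$ and $\bt^d$. Every closed subgroup $G$ of either group satisfies $G^{\perp\perp}=G$ \cite[Section 2.1]{Rud62}. Distinct characters of a group are linearly independent.
\end{enumerate}

\section{The quasi-product form}

In this section we split a family with $\cZ\neq\emptyset$ into two families of smaller dimension. Points of $\br^r\times\br^{d-r}$ are written $(a,y)$, and $\pi(a,y)=a$.

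\begin{theorem}\label{thquasi}
Consider a reduced Hadamard family with $\cZ\neq\emptyset$. After passing to a power and changing the basis of $\bz^d$, we have
\begin{equation}\label{eqblock}
R=\begin{bmatrix}R_1&0\\ C&R_2\end{bmatrix},\qquad R_1\in M_r(\bz),\quad 0<r<d,
\end{equation}
and every fiber
$$
B_{i,a}=\{y:(a,y)\in B_i\}\qquad(i\in I,\ a\in\pi B_i)
$$
is a complete residue system modulo $R_2\bz^{d-r}$. Moreover, for suitable $L_1$ and $L_2$, both
$$
(R_1,(\pi B_i)_{i},L_1)\qquad\text{and}\qquad(R_2,(B_{i,a})_{(i,a)},L_2)
$$
are Hadamard families.
\end{theorem}

The proof rests on three lemmas.

\begin{lemma}\label{lemZ}
\begin{enumerate}
\item[(i)] The set $\cZ$ is algebraic.
\item[(ii)] If $S\eta\in\cZ$ and $u(\eta)\neq0$, then $\eta\in\cZ$.
\item[(iii)] There is $p\geq1$ such that $\cl(S^pY)=Y$ for every component $Y$ of $\cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\xi\in\br^d$, define a complex measure on $[0,1)^d$ by
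$$
\nu_\xi(E)=\sum_{n\in\bz^d}\rho(E+n)\,e_n(\xi).
$$
Then $F(\xi+k)=\int e_ke_\xi\,d\nu_\xi$ for $k\in\bz^d$. A measure on $[0,1)^d$ is determined by its Fourier coefficients. Hence $\xi\in\cZ$ if and only if $\nu_\xi(E)=0$ for every Borel set $E\subset[0,1)^d$. For fixed $E$, the function $\xi\mapsto\nu_\xi(E)$ is a trigonometric polynomial, because $\rho$ has compact support.

\medskip

(ii) By \eqref{eqF}, $0=F(S\eta+Sk)=u(\eta)F(\eta+k)$ for all $k\in\bz^d$.

\medskip

(iii) By \eqref{eqqmf}, every point of $\bt^d$ has a preimage under $S$ at which $u\neq0$. So (ii) gives $\cZ\subset S\cZ$. For the opposite inclusion, consider the algebraic sets
$$
K_n=\{\eta:\ \eta,S\eta,\dots,S^n\eta\in\cZ\}.
$$
By (A), $K_n=K_{n+1}$ for some $n$. Since $\cZ\subset S\cZ$, each $\xi\in\cZ$ equals $S^n\eta$ for some $\eta\in K_n$. Then $\eta\in K_{n+1}$, so $S\xi\in\cZ$. Thus $S\cZ=\cZ$.

Let $Y_1,\dots,Y_s$ be the components of $\cZ$. The sets $\cl(SY_j)$ are irreducible and their union is $\cZ$. So each component lies in one of these $s$ sets, and equals it by maximality. Hence $Y\mapsto\cl(SY)$ permutes the components. By continuity, the $p$-th iterate of this permutation is $Y\mapsto\cl(S^pY)$, and we take $p=s!$.
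\end{proof}

For the rest of the section, assume that the family is reduced and $\cZ\neq\emptyset$. Passing to a $p$-th power does not change $\cZ$, so we may assume that $p=1$. Fix a component $Y$ of $\cZ$, and let
$$
W=\{t\in\bt^d:Y+t\subset Y\}.
$$
If $t\in W$, the sets $Y+nt$ decrease with $n$, so $Y+t=Y$ by (A). Therefore $W$ is a group. It is closed because $Y$ is compact.

\begin{lemma}\label{lemW}
We have $SW\subset W$. If $St\in W$ and $t\notin W$, then $u$ vanishes on $Y+t$.
\end{lemma}

\begin{proof}
For every $t\in\bt^d$,
\begin{equation}\label{eqSt}
\cl(S(Y+t))=\cl(SY)+St=Y+St.
\end{equation}
If $t\in W$, the left side is $Y$, so $St\in W$.

Now suppose that $St\in W$ and that $u$ does not vanish identically on $Y+t$. By \eqref{eqSt}, $S(Y+t)\subset Y\subset\cZ$. So $Y+t\subset\cZ\cup\{u=0\}$, by Lemma \ref{lemZ}(ii). Being irreducible, $Y+t$ lies in a component $Y'$ of $\cZ$. By \eqref{eqSt} again, $Y\subset\cl(SY')=Y'$. Hence $Y'=Y$, and $t\in W$.
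\end{proof}

Put $U=W^\perp\subset\bz^d$. Since $e_{Rk}(t)=e_k(St)$ and $SW\subset W$, we have $RU\subset U$.

\begin{lemma}\label{lemdigits}
Let $b\in B_i$. Then $B_i\cap(b+U)$ has exactly $[U:RU]$ elements, and each of its elements $b'$ satisfies $e_{b'}=e_b$ on $Y$.
\end{lemma}

\begin{proof}
Let $W'=\{t:St\in W\}$. By (C), $W=U^\perp$, so $W'=(RU)^\perp$. Hence $e_k$ and $e_{k'}$ agree on $W'$ exactly when $k\equiv k'\pmod{RU}$.

Fix $k\in U$ and $\eta\in Y$. For $t\in W'$, either $t\in W$ and $e_k(t)=1$, or $m_i(\eta+t)=0$ by Lemma \ref{lemW}. In both cases $e_k(t)m_i(\eta+t)=m_i(\eta+t)$. That is,
$$
\sum_{c\in B_i}e_c(\eta)\,e_{c+k}(t)=\sum_{c\in B_i}e_c(\eta)\,e_c(t)\qquad(t\in W').
$$
On each side, the $N$ characters of $W'$ are distinct, because the digits are incongruent modulo $RU\subset R\bz^d$. Compare the coefficients of the character $e_{b+k}$. We find that there is a unique $b'\in B_i$ with $b'\equiv b+k\pmod{RU}$, and that $e_{b'}(\eta)=e_b(\eta)$. Letting $k$ run through $U$ and $\eta$ through $Y$ proves the lemma.
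\end{proof}

\begin{proof}[Proof of Theorem \ref{thquasi}]
First, $U\neq\{0\}$. Otherwise $W=\bt^d$, so $Y=\bt^d$, whereas $0\notin\cZ$.

Let $V$ be the real span of $U$, and let $\tilde U=V\cap\bz^d$. Both $U$ and $\tilde U$ are $R$-invariant lattices in $V$, so
$$
[U:RU]=|\det (R|_V)|=[\tilde U:R\tilde U]=:N_2 .
$$
For $b\in B_i$, the elements of $B_i\cap(b+\tilde U)$ are incongruent modulo $R\tilde U$, so there are at most $N_2$ of them. Lemma \ref{lemdigits} therefore gives
\begin{equation}\label{eqfiber}
B_i\cap(b+\tilde U)=B_i\cap(b+U),\qquad \#\bigl(B_i\cap(b+\tilde U)\bigr)=N_2 .
\end{equation}

Next, $V\neq\br^d$. Otherwise \eqref{eqfiber} with $b=0$ gives $B_i\subset U$, so $e_c=1$ on $Y$ for every $c\in\bigcup_iB_i$, by Lemma \ref{lemdigits}. Since $SY\subset Y$, the same holds for each $e_{R^jc}$. The family is reduced, so $e_k=1$ on $Y$ for all $k\in\bz^d$. This forces $Y=\{0\}$, which again contradicts $0\notin\cZ$.

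\medskip

As $\bz^d/\tilde U$ is torsion free, we can choose a basis of $\bz^d$ in which $\tilde U=\{0\}\times\bz^{d-r}$, and we have just seen that $0<r<d$. Then $R$ has the form \eqref{eqblock}, with $R_1,R_2$ expansive and $|\det R_2|=N_2$. By \eqref{eqfiber}, each $B_{i,a}$ consists of $N_2$ points that are incongruent modulo $R_2\bz^{d-r}$, so it is a complete residue system. Let $L_2$ be any complete residue system modulo $R_2^T\bz^{d-r}$. Then $(R_2,B_{i,a},L_2)$ is a Hadamard triple, by the orthogonality of the characters of $\bz^{d-r}/R_2\bz^{d-r}$.

It remains to find $L_1$. Each $\pi B_i$ has $N_1=N/N_2$ elements. By the pigeonhole principle, $L$ has $N_1$ elements whose second components are congruent modulo $R_2^T\bz^{d-r}$. Translate $L$, and then change these elements by vectors $S(0,k)=(C^Tk,R_2^Tk)$, so that they form a set $L_1\times\{0\}$. All fibers have the same size, so for $\ell\neq\ell'$ in $L_1$,
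$$
\frac1{N_1}\sum_{a\in\pi B_i}e_{\ell-\ell'}(R_1^{-1}a)=m_i\bigl(S^{-1}(\ell-\ell',0)\bigr)=0 .
$$
Thus $(R_1,\pi B_i,L_1)$ is a Hadamard triple for every $i$.
\end{proof}

\section{Proof of the theorem}

We first treat the case in which the integer frequencies suffice.

\begin{proposition}\label{prempty}
A Hadamard family with $\cZ=\emptyset$ has a spectrum in $\bz^d$.
\end{proposition}

\begin{proof}
Assume, as we may, that $0\in L$. The open sets $\{\xi:\sup_{k\in\bz^d}F(\xi+k)>\epsilon\}$, for $0<\epsilon<1$, cover $\bt^d$. By compactness, one of them is all of $\bt^d$. Fix this $\epsilon$.

We construct integers $0=n_0<n_1<\cdots$ and sets $\{0\}=J_0\subset J_1\subset\cdots$ such that $J_s$ is $n_s$-dual and
\begin{equation}\label{eqeps}
F(S^{-n_s}\lambda)>\epsilon\qquad(\lambda\in J_s).
\end{equation}
Suppose that $J_s$ is given. Since $F$ is continuous and $F(0)=1$, there is $n>n_s$ with $F(S^{-n}\lambda)>\epsilon$ for all $\lambda\in J_s$. The set $J_s+S^{n_s}L+\dots+S^{n-1}L$ contains $J_s$, and is $n$-dual by Lemma \ref{lemdual}(ii). Replace each of its elements $\lambda\notin J_s$ by $\lambda+S^nk$, where $k\in\bz^d$ is chosen so that $F(S^{-n}\lambda+k)>\epsilon$. By Lemma \ref{lemdual}(i), the resulting set serves as $J_{s+1}$, with $n_{s+1}=n$.

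\medskip

Let $\Lambda=\bigcup_sJ_s$. By \eqref{eqF}, $F(\lambda-\lambda')=0$ for distinct $\lambda,\lambda'\in\Lambda$, so the spaces $e_\lambda(X)\cH_0$ are mutually orthogonal. The projection $P$ onto their direct sum satisfies
$$
\|Pf\|^2=\sum_{\lambda\in\Lambda}\|\E(f\,e_{-\lambda}(X))\|^2 .
$$

Suppose that $f$ depends only on the first $n=n_s$ coordinates. Write $X=X_n+R^{-n}X'$, where $X_n=\sum_{j\leq n}R^{-j}b_j$, and $X'$ is a copy of $X$ made from the remaining coordinates. Then
$$
\E(f\,e_{-\lambda}(X))=\E(f\,e_{-\lambda}(X_n))\cdot\E e_{-S^{-n}\lambda}(X').
$$
The first factor depends on $\mathbf i=(i_1,\dots,i_n)$ and the second on the later indices, so they are independent. Hence
$$
\|\E(f\,e_{-\lambda}(X))\|^2=\|\E(f\,e_{-\lambda}(X_n))\|^2\,F(S^{-n}\lambda).
$$
Given $\mathbf i$, the point $R^nX_n$ is uniform on $B_{\mathbf i}$ and determines $b_1,\dots,b_n$. Since $(R^n,B_{\mathbf i},J_s)$ is a Hadamard triple, Parseval's identity gives
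$$
\sum_{\lambda\in J_s}|\E(f\,e_{-\lambda}(X_n))|^2=\E|f|^2 .
$$
Together with \eqref{eqeps}, this yields $\|Pf\|^2\geq\epsilon\|f\|^2$. The functions $f$ of this kind, as $s$ varies, are dense in $\cH$, so the inequality holds on all of $\cH$. Thus the projection $P$ is injective, and so it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thfam}]
Assume that the theorem holds in all positive dimensions less than $d$. If $N=1$, then $\cH=\cH_0$ and $\{0\}$ is a spectrum. Otherwise, by Lemma \ref{lemconj}, we may assume that the family is reduced. If $\cZ=\emptyset$, Proposition \ref{prempty} applies. If $\cZ\neq\emptyset$, we may assume that the family has the form given by Theorem \ref{thquasi}. (For $d=1$, that theorem shows that this case does not occur.)

Write $b_n=(a_n,y_n)$, and let $\cH_1\subset\cH$ consist of the functions of $(i_n,a_n)_{n\geq1}$. Put
$$
X_1=\sum_{n\geq1}R_1^{-n}a_n,\qquad X_2=\sum_{n\geq1}R_2^{-n}y_n .
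$$
All fibers have the same size, so the pairs $(i_n,a_n)$ are independent and uniform on the alphabet of the family $(R_1,(\pi B_i),L_1)$. The family $(R_2,(B_{i,a}),L_2)$ has the same alphabet as the original one, with $(i_n,a_n)$ as its indices and $y_n$ as its digits. Both families have dimension less than $d$. So there are sets $\Lambda_1$ and $\Lambda_2$ with
$$
\cH_1=\bigoplus_{\lambda_1\in\Lambda_1}e_{\lambda_1}(X_1)\,\cH_0,\qquad
\cH=\bigoplus_{\lambda_2\in\Lambda_2}e_{\lambda_2}(X_2)\,\cH_1 .
$$
By \eqref{eqblock}, $X=(X_1,X_2+G)$, where $G$ depends only on $(a_n)_{n\geq1}$. Multiplication by $e_{\lambda_2}(G)$ maps $\cH_1$ unitarily onto itself. Therefore
$$
\cH=\bigoplus_{\lambda_2\in\Lambda_2}e_{\lambda_2}(X_2+G)\,\cH_1
=\bigoplus_{\lambda_2\in\Lambda_2}\ \bigoplus_{\lambda_1\in\Lambda_1}e_{(\lambda_1,\lambda_2)}(X)\,\cH_0 ,
$$
and $\Lambda_1\times\Lambda_2$ is a spectrum.
\end{proof}

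\begin{proof}[Proof of Theorem \ref{thmain}]
Apply Theorem \ref{thfam} to the family consisting of the single triple $(R,B,L)$. Then $\cH_0$ is the space of constants, so $\{e_\lambda(X)\}_{\lambda\in\Lambda}$ is an orthonormal basis of $\cH$. The map $g\mapsto g(X)$ is an isometry of $L^2(\mu(R,B))$ into $\cH$. Hence $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal and complete in $L^2(\mu(R,B))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corrand}]
Let $\Lambda$ be a spectrum of the family. We have $(\E g(X))(\omega)=\int g\,d\mu_\omega$, so $\{e_\lambda\}_{\lambda\in\Lambda}$ is orthonormal in $L^2(\mu_\omega)$ for almost every $\omega$. For $\xi\in\mathbb Q^d$, the sum $\sum_{\lambda}|\int e_{\xi-\lambda}\,d\mu_\omega|^2$ is at most $1$ almost everywhere, by Bessel's inequality. Its integral in $\omega$ is $\|e_\xi(X)\|^2=1$, so it equals $1$ almost everywhere. Thus, for almost every $\omega$, the closed span of $\{e_\lambda\}_{\lambda\in\Lambda}$ in $L^2(\mu_\omega)$ contains every $e_\xi$ with $\xi\in\mathbb Q^d$. By the Stone--Weierstrass theorem, it is the whole space.
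\end{proof}

\end{document}
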